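\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dw}{\partial_\omega}
\newcommand{\ii}{\mathrm{i}}

\title[Response solutions near degenerate equilibria]
{Response solutions of strongly dissipative systems near degenerate equilibria: existence for every frequency vector, and a planar counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study response solutions of $x_{tt}+\e^{-1}x_t+g(x)=f(\omega t)$, $x\in\R^n$, with no arithmetic condition on $\omega\in\R^d$ and no smallness condition on $f$. We prove existence and local uniqueness for all small $\e$ under a cone condition on $Dg$. It holds at hyperbolic equilibria, at degenerate minima of convex potentials and, when $n=1$, at zeros of any odd order. The last case answers two questions of Gentile and Vaia, who needed $d=2$ and had to exclude intervals of parameters. We then show that convexity cannot be dropped. For an explicit positive quartic potential on $\R^2$ and a suitable entire forcing, no response solution exists for $\e$ in a sequence of intervals accumulating at $0$. Finally, for invertible linear part, we find the optimal sectors of analyticity in $\e$.
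\end{abstract}

\maketitle

\section{Introduction}

A heavily damped system driven by a quasi-periodic force is expected to have a motion with the same frequencies as the force. Such a motion is called a response solution. We examine this expectation for the model
\begin{equation}\label{model}
x_{tt}+\frac1\e x_t+g(x)=f(\omega t),\qquad x\in\R^n,
\end{equation}
where $f:\T^d\to\R^n$, $\T=\R/2\pi\Z$, $\omega\in\R^d$ and $\e$ is small. We look for solutions near a point $c$ at which $g(c)$ equals the average of $f$. The vector $\omega$ is arbitrary, the forcing may be large, and the matrix $Dg(c)$ may be singular or even zero.

We obtain three results. Theorem~\ref{thm:exist} gives a response solution for all small real $\e$ under a condition that contains the hyperbolic, the scalar odd order and the convex cases. Theorem~\ref{thm:non} disproves the natural further statement that a strict minimum of an analytic potential always suffices. Theorem~\ref{thm:complex} treats complex $\e$ when $Dg(c)$ is invertible.

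\subsection{Remarks on the literature}
For a simple zero and $n=1$, response solutions were constructed under arithmetic conditions on $\omega$ by resummation \cite{GBD05} and by a fixed point method \cite{CCL13}. Under mild conditions of this kind they are analytic in $\e$ in domains tangent to the imaginary axis \cite{CCL13,CFG13}. The arithmetic conditions were removed in \cite{GV17} for $n=1$, and in \cite{GMV17} for potentials with a definite Hessian. The latter paper allows a damping matrix, and leaves uniqueness and stability open.

Our starting point is the main theorem of Wang and de la Llave \cite{WL19}. It allows any $\omega$ and any $g$ for which $Dg(c)$ has real nonzero spectrum. In the analytic case its proof needs a small forcing, and it gives analyticity in $\e$ in a narrow sector around the real axis.

Degenerate zeros have been studied for $n=1$. Gentile \cite{Gen10} showed, under an arithmetic condition, that a response solution exists exactly when the order of the zero is odd. The condition was weakened in \cite{CFG14}, where it is also removed for trigonometric polynomials. The closest result to ours, and the best that we know for arbitrary frequencies, is due to Gentile and Vaia \cite{GV20}. They treat zeros of odd order with $d=2$, for $\e$ in a set that may have infinitely many holes. They ask:
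\begin{enumerate}
\item whether the result extends to $d>2$;
\item whether response solutions exist inside the holes;
\item whether the degenerate case can be treated for $n>1$.
\end{enumerate}
We answer (1) and (2) affirmatively. For (3), the answer is affirmative for convex potentials and negative for general strict minima, already when $n=2$.

\subsection{The method}
In the degenerate case the solutions need not stay bounded even in $C^1$ as $\e\to0$ (Proposition~\ref{prop:holder}). Hence they cannot be found in a fixed ball of analytic functions. We work in the uniform norm and recover analyticity afterwards, for each $\e$.

The tools of the existence proof are classical. Deducing almost periodicity from uniqueness of bounded solutions goes back to Amerio, see \cite{Fin74}. It has been applied to first order systems with a convex potential, for instance in \cite{Cie05}. Our Lyapunov function is an indefinite version of those used for cocoercive operators in \cite{AM11}. Lemma~\ref{lem:linear} is an instance of the Sacker--Sell theory \cite{SS74}, although we prove it directly. For real $\e$ and hyperbolic $Dg(c)$, existence is also within reach of Bogolyubov's averaging method. Attractivity for $g(x)=x^{2p+1}$ and Diophantine $\omega$ was proved in \cite{BDG07}.

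For the counterexample we regard the slow Fourier modes of $f$ as a control. Using the saturation technique of geometric control theory \cite{Jur97}, we make the return map imitate a forced Chebyshev map. As in a horseshoe, this map multiplies the number of oscillations of any curve. That is incompatible with a continuous invariant torus.

\subsection{What remains open}
Our cone condition is sufficient, and we do not claim that it is necessary for each individual $g$. The counterexample with analytic forcing uses $d\ge3$. For $d=2$ we obtain it only with continuous forcing. We do not consider the PDE models of \cite{WL19}.

\subsection{Organization of the paper}
Section~\ref{sec:form} formulates the problem and Section~\ref{sec:spaces} introduces the function spaces. The results are stated in Section~\ref{sec:results} and proved in Sections~\ref{sec:exist}, \ref{sec:non} and \ref{sec:complex}.

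\section{Formulation of the problem}\label{sec:form}

\subsection{Assumptions}
We always take $\omega$ nonresonant, that is, $\omega\cdot k\ne0$ for $k\in\Z^d\setminus\{0\}$. Otherwise one first restricts $f$ to the closure of $\{\omega t\}$, which is a torus of lower dimension. We translate $c$ to the origin and subtract a constant from $f$ and $g$. Thus, throughout the paper, \emph{$f$ is continuous with zero average and $g(0)=0$}. Our cone condition is the following.

\medskip
$\mathbf{H}$: There are a closed ball $B$ centered at $0$ and a real symmetric matrix $Q$, possibly indefinite, such that $g$ is $C^1$ near $B$, injective on $B$, and
\begin{equation}\label{cone}
Qv\cdot Dg(x)v\ \ge\ |Dg(x)v|^2\qquad(x\in B,\ v\in\R^n).
\end{equation}

\begin{lemma}\label{lem:examples}
Let $g$ be $C^1$. Then $\mathbf H$ holds in each of the following cases.
\begin{enumerate}
\item[(a)] $A=Dg(0)$ has no eigenvalue on the imaginary axis.
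\item[(b)] $n=1$ and $g$ is strictly monotone near $0$.
\item[(c)] $g=\nabla V$ and $V$ is strictly convex near $0$. This is so if $V$ is analytic and convex near $0$ and has a strict minimum there.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Pi_\pm$ be the spectral projections of $A$ for the half planes $\pm\mathrm{Re}\,\lambda>0$. Define $Q$ by
\[
Qv\cdot v=\int_0^\infty\big(|e^{-tA}\Pi_+v|^2-|e^{tA}\Pi_-v|^2\big)\,dt .
\]
Then $2Qv\cdot Av=|\Pi_+v|^2+|\Pi_-v|^2$. So $Qv\cdot Dg(x)v\ge c|v|^2$ on a small ball, with $c>0$. This gives injectivity, and \eqref{cone} holds for a large multiple of $Q$.

(b) Take $Q=\pm\max_B|g'|$.

(c) Take $Q=\max_B\|D^2V\|\,I$. For the last assertion, suppose that $V$ is affine on segments arbitrarily close to $0$. By analyticity it is affine on the chords of a fixed ball that contain them. In the limit it is affine on a diameter, which contradicts the strict minimum.
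\end{proof}

\subsection{Hull functions and slow time}
A \emph{response solution} is a solution $x(t)=U(\omega t)$ of \eqref{model} with $U:\T^d\to\R^n$ continuous. Write $\dw U(\theta)=\frac{d}{dt}U(\theta+\omega t)|_{t=0}$. The equation for the hull function $U$ is
\begin{equation}\label{hull}
\dw^2U+\e^{-1}\dw U+g(U)=f .
\end{equation}
For real $\e$ we use the slow time $\tau=\e t$, and primes denote $\tau$-derivatives. Along the orbit of $\theta$, equation \eqref{hull} reads
\[
\e^2x''+x'+g(x)=f(\theta+\omega\tau/\e).
\]

\section{Function spaces}\label{sec:spaces}

Let $C=C(\T^d,\R^n)$, with the supremum norm $\|\cdot\|$. Let $X$ be the Banach space of those $U\in C$ for which $\dw U$ and $\dw^2U$ exist and belong to $C$.

Suppose that $x$ and $h$ are bounded on $\R$ and that $\e^2x''+x'=h$. Then
\begin{equation}\label{velocity}
x'(\tau)=\e^{-2}\int_0^\infty e^{-\sigma/\e^2}h(\tau-\sigma)\,d\sigma,\qquad
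|x'|\le\sup|h|,\qquad \e^2|x''|\le2\sup|h| .
\end{equation}
Indeed, any additional term $ve^{-\tau/\e^2}$ in $x'$ would make $x$ unbounded. Formula \eqref{velocity} and the density of $\{\omega t\}$ show that the hull function of a response solution lies in $X$ and solves \eqref{hull}.

We will remove the second derivative and the fast modes as follows. If $U$ solves \eqref{hull} and $F$ is a trigonometric polynomial, then $Y=U+\e\dw U-\e F$ satisfies
\begin{equation}\label{reduction}
\e^{-1}\dw Y+g(U)=f-\dw F,\qquad \|Y-U\|\le\e^2\|f-g(U)\|+|\e|\,\|F\| .
\end{equation}

For complex $\e$ we use, as in \cite{WL19}, the spaces $H^{\rho,m}$ of $\mathbb C^n$-valued functions with finite norm
\[
\|U\|_{\rho,m}^2=\sum_{k\in\Z^d}|\widehat U_k|^2e^{2\rho|k|}(1+|k|^2)^m,\qquad |k|=|k_1|+\dots+|k_d| .
\]
For $\rho\ge0$ and $m>d/2$, the scalar functions in $H^{\rho,m}$ form a Banach algebra. This follows from the Sobolev case $\rho=0$, because $e^{\rho|k+l|}\le e^{\rho|k|}e^{\rho|l|}$.

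\section{Statement of the main results}\label{sec:results}

\begin{theorem}\label{thm:exist}
Assume $\mathbf H$. For every nonresonant $\omega\in\R^d$ and every continuous $f$ with zero average, there is $\e_0>0$ such that the following holds for all real $\e$ with $0<|\e|<\e_0$.
\begin{enumerate}
\item[(i)] Equation \eqref{model} has exactly one solution $x:\R\to B$, and it is a response solution $U_\e(\omega t)$. The map $\e\mapsto U_\e\in C$ is continuous, and $\|U_\e\|\to0$ as $\e\to0$.
\item[(ii)] Let $f$ and $g$ be $C^r$, $1\le r\le\infty$, or real analytic. Then $(\e,\theta)\mapsto U_\e(\theta)$ has the same regularity near each $\e$ for which $\bigcap_\theta\ker Dg(U_\e(\theta))=\{0\}$. If $Dg(x)$ is invertible for all $x\in B\setminus\{0\}$, it has this regularity for all $0<|\e|<\e_0$.
\item[(iii)] If $Q$ is positive definite and $\e>0$, the response solution is asymptotically stable.
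\end{enumerate}
\end{theorem}

This settles the analytic scalar problem.

\begin{corollary}\label{cor:scalar}
Let $n=1$, let $f\not\equiv0$ and $g$ be real analytic, and let $0$ be a zero of $g$ of order $\mathfrak n$. Let $d\ge1$ and $\omega$ be arbitrary. If $\mathfrak n$ is odd, there is a unique response solution near $0$ for every small $\e\neq0$. It is analytic in $(\e,\theta)$ and tends to $0$ with $\e$. If $\mathfrak n$ is even, there is no response solution near $0$.
\end{corollary}

The uniform convergence in Theorem~\ref{thm:exist} cannot be improved to convergence in $C^1$, or in a fixed strip of analyticity.

\begin{proposition}\label{prop:holder}
Let $n=1$ and $g(x)=x^3$. Suppose that for every $N$ there is $k\neq0$ with $|\omega\cdot k|<e^{-N|k|}$. Then there is an entire $f$ such that $\limsup_{\e\to0}\|U_\e\|_{C^\gamma}=\infty$ for every $\gamma>1/3$.
\end{proposition}

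By Lemma~\ref{lem:examples}, a strict minimum of an analytic potential carries a response solution if $n=1$, if it is nondegenerate, or if the potential is convex. The next theorem shows that this fails in the lowest remaining dimension and degree. Let
\begin{equation}\label{potential}
V(x_1,x_2)=(x_1^2-4x_2^2)^2+x_2^4 .
\end{equation}
The origin is the only critical point of $V$, and it is a strict global minimum. Consider also the following condition on a nonresonant $\omega$.

\medskip
$\mathbf{L}$: For every $N$ there are linearly independent $k,l\in\Z^d$ such that
\[
|\omega\cdot l|\le|\omega\cdot k|<e^{-N(|k|+|l|)} .
\]

For $d\ge3$, condition $\mathbf L$ holds on a dense $G_\delta$ subset of $\R^d$. Indeed, for fixed $N$ it defines an open set containing $\mathbb Q^d$.

\begin{theorem}\label{thm:non}
Let $n=2$ and $g=\nabla V$, with $V$ given by \eqref{potential}. There is $\delta>0$ with the following property. For every nonresonant $\omega\in\R^d$, $d\ge2$, there are a continuous $f$ with zero average and positive numbers $\e_j\to0$ such that \eqref{model} has no response solution, of any size, when $|\e-\e_j|\le\delta\e_j$. If $\omega$ satisfies $\mathbf L$, then $f$ can be chosen entire.
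\end{theorem}

Adding $x_3^2+\dots+x_n^2$ to $V$ gives an example for every $n\ge2$. In particular, in \cite{GMV17} the term ``strict minimum'' has to be understood as meaning a definite Hessian, which is what the proof there uses.

Finally, let $A=Dg(0)$ be invertible. For $\kappa,\sigma>0$, let $\Omega(\kappa,\sigma)$ be the set of $\e\in\mathbb C$ such that
\[
0<|\e|<\sigma,\qquad |\mathrm{Re}\,\e|>\kappa|\e|,\qquad |\mathrm{Re}(\lambda\e)|>\kappa|\e|\quad\text{for all }\lambda\in\operatorname{spec}A .
\]

\begin{theorem}\label{thm:complex}
Let $g$ be analytic near $0$, with $A$ invertible. Let $f\in H^{\rho,m}$ have zero average, where $\rho\ge0$ and $m>d/2$. For every $\kappa>0$ there are $r,\sigma>0$ such that, for $\e\in\Omega(\kappa,\sigma)$, equation \eqref{hull} has a unique solution with $\|U_\e\|_{\rho,m}\le r$. The map $\e\mapsto U_\e\in H^{\rho,m}$ is holomorphic, and it tends to $0$ as $\e\to0$.

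The excluded directions are optimal. Let $d\ge2$ and $g(x)=Ax$. There is an entire $f$ such that the parameters for which \eqref{hull} has no solution accumulate at $0$ tangentially to each half of the lines $\mathrm{Re}\,\e=0$ and $\mathrm{Re}(\lambda\e)=0$.
\end{theorem}

Compared with the main theorem of \cite{WL19}, the forcing may be large and the spectrum complex. For real spectrum, every aperture less than $\pi$ is allowed.

\section{Existence: Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

Let $\mathcal K$ be the set of real matrices $M$ such that $Qv\cdot Mv\ge|Mv|^2$ for all $v$. It is closed and convex, and it contains $Q$ and every $Dg(x)$, $x\in B$. The matrix $Q$ is invertible: if $Qv=0$, then $Dg(x)v=0$ on $B$ by \eqref{cone}, and injectivity gives $v=0$. Moreover,
\begin{equation}\label{invertible}
M_s=(1-s)M+sQ\ \text{ is invertible for }M\in\mathcal K,\ 0<s\le1,
\end{equation}
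because $Qv\cdot M_sv\ge s|Qv|^2$.

For $s\in[0,1]$ put $g_s(x)=(1-s)g(x)+sQx$. Averaging $Dg$ over a segment, we see from \eqref{invertible} and $\mathbf H$ that every $g_s$ is injective on $B$, and that
\begin{equation}\label{cocoercive}
Q(x-y)\cdot(g_s(x)-g_s(y))\ge|g_s(x)-g_s(y)|^2\qquad(x,y\in B).
\end{equation}
We apply the continuity method to the family
\begin{equation}\label{homotopy}
\e^2x''+x'+g_s(x)=(1-s)f(\theta+\omega\tau/\e).
\end{equation}
A solution of \eqref{homotopy} is called \emph{confined} if it is defined on $\R$ and takes values in $B$. We write $q=\|Q\|$ and $\mu=\e^2$, and we assume that $4q\mu\le1$.

\subsection{Uniqueness}

\begin{lemma}\label{lem:lyap}
Let $z$ be a bounded solution on $\R$ of $\mu z''+z'+w=0$. Assume that $w$ is bounded and uniformly continuous, and that $Qz\cdot w\ge|w|^2$. Then $w$ and $z'$ tend to $0$ as $\tau\to\pm\infty$. If $z$ also tends to $0$ at both ends, then $z\equiv0$.
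\end{lemma}

\begin{proof}
Put $u=z+\mu z'$, so that $u'=-w$, and let
\[
W=\tfrac12Qu\cdot u+\tfrac12q\mu^2|z'|^2 .
\]
Then
\begin{equation}\label{decay}
\begin{split}
W'&=-Qz\cdot w-\mu Qz'\cdot w-q\mu|z'|^2-q\mu\, z'\cdot w\\
&\le-|w|^2+2q\mu|z'||w|-q\mu|z'|^2\ \le\ -\tfrac12|w|^2-\tfrac12q\mu|z'|^2 .
\end{split}
\end{equation}
By \eqref{velocity}, the functions $z'$, $z''$ and $W$ are bounded. Hence $w$ and $z'$ are square integrable and uniformly continuous, so they tend to $0$ at $\pm\infty$. If $z$ does too, then so does the monotone function $W$. Thus $W\equiv0$, then $z'\equiv0$ by \eqref{decay}, and finally $z\equiv0$.
\end{proof}

\begin{lemma}\label{lem:unique}
Equation \eqref{homotopy} has at most one confined solution.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be confined solutions. By \eqref{velocity} and \eqref{cocoercive}, Lemma~\ref{lem:lyap} applies to $z=x-y$ and $w=g_s(x)-g_s(y)$. Since $g_s$ is injective on the compact set $B$, the limit $w\to0$ implies $z\to0$. Hence $z\equiv0$.
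\end{proof}

\subsection{The a priori bound}

\begin{lemma}\label{lem:apriori}
As $\e\to0$, confined solutions of \eqref{homotopy} tend to $0$, uniformly in $\tau$, $s$ and $\theta$.
\end{lemma}

\begin{proof}
Suppose not. After translating time, we have confined solutions $x_j$ with parameters $\e_j\to0$, $s_j\to s$ and $\theta_j$, and with $|x_j(0)|\ge r>0$. By \eqref{velocity}, the derivatives $x_j'$ are uniformly bounded. So a subsequence converges locally uniformly to some $x:\R\to B$.

Integrate \eqref{homotopy} from $0$ to $\tau$. The term $\e_j^2(x_j'(\tau)-x_j'(0))$ tends to $0$. So does $\int_0^\tau f(\theta_j+\omega\sigma/\e_j)\,d\sigma$: this is clear for trigonometric polynomials with zero average, and it follows for $f$ by uniform approximation. Hence $x'=-g_s(x)$.

By \eqref{cocoercive} with $y=0$, we have $(Qx\cdot x)'\le-2|g_s(x)|^2$. As in Lemma~\ref{lem:lyap}, it follows that $g_s(x)\to0$, and hence $x\to0$, at $\pm\infty$. Therefore $Qx\cdot x\equiv0$, then $g_s(x)\equiv0$, and so $x\equiv0$. This contradicts $|x(0)|\ge r$.
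\end{proof}

\subsection{Invertibility of the linearized operator}

\begin{lemma}\label{lem:linear}
Let $M:\T^d\to\mathcal K$ be continuous, with $\bigcap_\theta\ker M(\theta)=\{0\}$. Then $L_M=\dw^2+\e^{-1}\dw+M$ is an isomorphism from $X$ to $C$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that, for each $\theta$, the only bounded solution of
\begin{equation}\label{homog}
\mu z''+z'+M(\theta+\omega\tau/\e)z=0
\end{equation}
is $z\equiv0$. By Lemma~\ref{lem:lyap}, both $z'$ and $Mz$ tend to $0$ at $\pm\infty$. Suppose that $|\tau_j|\to\infty$ and $z(\tau_j)\to v$. We may assume that $\theta+\omega\tau_j/\e\to\theta^*$. Then $z(\tau_j+\tau)\to v$ for every $\tau$, so $M(\theta^*+\omega\tau/\e)v=0$ for every $\tau$. This orbit is dense, so $v=0$. Thus $z\to0$ at $\pm\infty$, and Lemma~\ref{lem:lyap} gives $z\equiv0$.

\textbf{Step 2.} By \eqref{invertible}, Step 1 applies to every $M_s=(1-s)M+sQ$, $s\in[0,1]$. We claim that $\|Z\|_X\le K\|L_{M_s}Z\|$, with $K$ independent of $s$. By \eqref{velocity}, it suffices to bound $\|Z\|$. If there is no such bound, there are $s_j$, $Z_j$ and $\theta_j$ with
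\[
\|Z_j\|=|Z_j(\theta_j)|=1,\qquad L_{M_{s_j}}Z_j\to0 .
\]
The functions $\tau\mapsto Z_j(\theta_j+\omega\tau/\e)$ are bounded in $C^2(\R)$. A subsequence converges to a nonzero bounded solution of \eqref{homog}, for some $M_s$ and some $\theta$. This contradicts Step 1.

\textbf{Step 3.} The eigenvalues of $Q$ are real and nonzero. So $\mu z''+z'+Qz=0$ has no characteristic root on the imaginary axis. Hence $L_Q$ is inverted by convolution, along the flow, with an exponentially decaying kernel. By Step 2 and the method of continuity, $L_M$ is invertible as well.
\end{proof}

\subsection{Existence and regularity of the solution}
Choose $\e_0$ so that $4q\e_0^2\le1$ and so that, for $0<|\e|<\e_0$, all confined solutions stay in $\frac12B$. This is possible by Lemma~\ref{lem:apriori}. Fix such an $\e$. Let $\Lambda$ be the set of $s\in[0,1]$ for which \eqref{homotopy} has a confined solution for every $\theta$. For $s\in\Lambda$, denote by $U^s(\theta)$ the value of that solution at $\tau=0$.

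By \eqref{velocity} and the Arzel\`a--Ascoli theorem, any sequence of confined solutions with convergent parameters has a subsequence converging to a confined solution. Together with Lemma~\ref{lem:unique}, this shows that $\Lambda$ is closed and that $U^s$ is continuous. Uniqueness also shows that the confined solution is $U^s(\theta+\omega\tau/\e)$. Hence $U^s\in X$ and
\[
\dw^2U^s+\e^{-1}\dw U^s+g_s(U^s)=(1-s)f .
\]
We have $1\in\Lambda$, with $U^1=0$. If $s\in\Lambda$ and $s>0$, the matrices $Dg_s(U^s(\theta))$ belong to $\mathcal K$ and are invertible by \eqref{invertible}. Lemma~\ref{lem:linear} and the implicit function theorem then give solutions with values in $B$ for all nearby values of $s$. So $\Lambda\cap(0,1]$ is nonempty, open and closed in $(0,1]$. Since $\Lambda$ is closed, $\Lambda=[0,1]$.

Put $U_\e=U^0$. The same compactness argument gives continuity in $\e$, and Lemma~\ref{lem:apriori} gives $\|U_\e\|\to0$. This proves (i).

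For (ii), consider the map
\[
(\e,\sigma,U)\longmapsto\dw^2U+\e^{-1}\dw U+g(U)-f(\cdot+\sigma)\in C,
\]
where $\sigma\in\R^d$ and $U\in X$ takes values in the interior of $B$. It is $C^r$, respectively analytic. Under the kernel condition, Lemma~\ref{lem:linear} and the implicit function theorem give a family of zeros through $(\e,0,U_\e)$, with the same regularity in $(\e,\sigma)$. By uniqueness this family is $U_\e(\cdot+\sigma)$. Evaluating it at a point $\theta$ proves the first claim.

If $Dg$ is invertible on $B\setminus\{0\}$, the kernel condition can fail only when $U_\e\equiv0$. In that case $f\equiv0$, so $U_\e\equiv0$ for all $\e$. This proves the second claim.

For (iii), let $z$ be the difference between another solution and the response solution. Now $W$ is a positive definite quadratic form in $(z,z')$. By \eqref{decay}, it does not increase while the other solution stays in $B$. This gives stability, since the response solution lies in $\frac12B$. The arguments of Lemmas~\ref{lem:lyap} and \ref{lem:unique} on $[0,\infty)$ then give $(z,z')\to0$. \qed

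\begin{proof}[Proof of Corollary~\ref{cor:scalar}]
If $\mathfrak n$ is odd, $g'$ has a constant nonzero sign on a punctured neighborhood of $0$. So Lemma~\ref{lem:examples}(b) and Theorem~\ref{thm:exist} apply. The even case is the known obstruction of \cite{Gen10}. By \eqref{hull}, $g(U)$ has zero average. If $U$ is small, $g(U)$ does not change sign. Hence $U\equiv0$ and $f\equiv0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:holder}}
Choose $k_j$ with $a_j=|\omega\cdot k_j|<e^{-j^2|k_j|}$, and put
\[
b_j=a_j^{1/j},\qquad \e_j=a_j^{1/2},\qquad f=\sum_jb_j\sin(k_j\cdot\theta).
\]
Since $b_j<e^{-j|k_j|}$, the function $f$ is entire. Let $F_j$ be the trigonometric polynomial with zero average such that $\dw F_j$ is the sum of the first $j-1$ terms of $f$. By letting $a_j$ decrease fast enough, we arrange that $\|F_j\|\le\e_j^{-1/2}$ and $\sum_{i>j}b_i\le\e_j$.

Take $\e=\e_j$ with $j$ large. Below, constants do not depend on $j$. By \eqref{reduction},
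\[
\|Y-U_\e\|=O(\e^{1/2}),\qquad \e^{-1}\dw Y+Y^3=\Phi^3+O(\e^{1/2}),
\]
where $\Phi(\theta)=(b_j\sin(k_j\cdot\theta))^{1/3}$. Fix $\theta$ and let $z(\tau)=Y(\theta+\omega\tau/\e)-\Phi(\theta)$. For $-\e^{-1/2}\le\tau\le0$, the phase $k_j\cdot\theta$ moves by at most $\e^{1/2}$. Since $z^2+3z\Phi+3\Phi^2\ge z^2/4$, we obtain
\[
|z|'\le-\tfrac14|z|^3+K\e^{1/2}
\]
on this interval. Comparison with $\sqrt{2/(\tau+\e^{-1/2})}+(4K)^{1/3}\e^{1/6}$ gives $|z(0)|=O(\e^{1/6})$. Thus $\|U_\e-\Phi\|\le K_1\e^{1/6}$.

There is $\theta$ with $|\theta|=O(\e^{1/2}/b_j)$ and $\Phi(\theta)=3K_1\e^{1/6}$. For this $\theta$ we have $|U_\e(\theta)-U_\e(0)|\ge K_1\e^{1/6}$. Since $b_j=\e^{2/j}$, it follows that $\|U_\e\|_{C^\gamma}\ge c\,\e^{1/6-\gamma/2+2\gamma/j}$ for $\gamma\le1$. The right side tends to infinity if $\gamma>1/3$. \qed

\section{Non-existence: Proof of Theorem~\ref{thm:non}}\label{sec:non}

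In this section $V$ is given by \eqref{potential}, and $e_1=(1,0)$. The field $\nabla V$ is odd and homogeneous of degree $3$. There is $c_0>0$ such that
\begin{equation}\label{coercive}
z\cdot\nabla V(z)=4V(z)\ge c_0|z|^4 .
\end{equation}

\subsection{Maps produced by a control}
For a piecewise constant function $p:[0,T]\to\R^2$, consider the time $T$ map of
\[
z'=-\nabla V(z)+p(\tau).
\]
It is defined on all of $\R^2$, by \eqref{coercive}. Let $\mathcal S$ be the closure, under locally uniform convergence, of the set of all these maps, for all $T>0$ and all $p$. The set $\mathcal S$ is closed under composition. Let $\mathsf T_N$ denote the Chebyshev polynomial of degree $N$.

\begin{lemma}\label{lem:control}
If $a,b>0$ and $N$ is a power of $2$, then the map $z\mapsto a\mathsf T_N(bz_1)e_1$ belongs to $\mathcal S$.
\end{lemma}

\begin{proof}
\textbf{Step 1: translations.} Taking $p=v/T$ and $T\to0$ shows that $z\mapsto z+v$ is in $\mathcal S$. Conjugating the flow with $p=\nabla V(\xi)$ by a translation, we find that $\mathcal S$ contains the forward flow of
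\[
X_\xi(z)=-\nabla V(\xi+z)+\nabla V(\xi)\qquad(\xi\in\R^2).
\]

\textbf{Step 2: linear maps.} Let $H(\xi)=D^2V(\xi)$. As $R\to\infty$, the field $R^{-2}X_{R\xi}(z)$ converges locally uniformly to $-H(\xi)z$. Hence $e^{-tH(\xi)}\in\mathcal S$ for $t\ge0$. By the Lie product formula, $e^{-H}\in\mathcal S$ for every $H$ in the convex cone generated by the Hessians. We compute
\[
H(1,0)=\begin{pmatrix}12&0\\0&-16\end{pmatrix},\quad
H(0,1)=\begin{pmatrix}-16&0\\0&204\end{pmatrix},\quad
H(1,\pm1)=\begin{pmatrix}-4&\mp32\\ \mp32&188\end{pmatrix}.
\]
The traceless parts of the first two matrices are $\mathrm{diag}(14,-14)$ and $\mathrm{diag}(-110,110)$. So every traceless symmetric matrix is a nonnegative combination of the traceless parts of these four Hessians. Consequently, every positive definite symmetric matrix has a positive multiple in $\mathcal S$.

Products of positive definite matrices form a group, and this group is $GL_2^+(\R)$. Indeed, a product of two noncommuting ones has a nontrivial rotation in its polar decomposition. By continuity the group contains an interval of rotations, hence all rotations, hence all of $GL_2^+(\R)$. So every element of $GL_2^+(\R)$ has a positive multiple in $\mathcal S$.

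In particular $c_1J$ and $c_2J^{-1}$ belong to $\mathcal S$ for some $c_1,c_2>0$, where $J$ is the rotation by $\pi/2$. For diagonal $H$ we have
\[
e^{-tH}(c_1J)e^{-tH}(c_2J^{-1})=c_1c_2e^{-t\operatorname{tr}H}I .
\]
Since $\operatorname{tr}H(1,0)<0<\operatorname{tr}H(0,1)$, every positive multiple of $I$ is in $\mathcal S$. Thus $\mathcal S$ contains $GL_2^+(\R)$. Being closed, it also contains all singular matrices.

\textbf{Step 3: a fold.} Let $\xi=(0,1)$ and $D_t=\mathrm{diag}(1,t)$, $t>0$. By Steps 1 and 2, $\mathcal S$ contains the forward flow of $tD_t^{-1}X_\xi(D_tz)$. Since $\partial_2V(x)=-16x_1^2x_2+68x_2^3$, this field converges to $(0,16z_1^2)$ as $t\to0$. Hence the shear $z\mapsto(z_1,z_2+2z_1^2)$ is in $\mathcal S$. So is the composition
\[
z\mapsto(z_1,0)\mapsto(z_1,2z_1^2)\mapsto(2z_1^2,0)\mapsto(2z_1^2-1,0)=\mathsf T_2(z_1)e_1 .
\]
Iterating this map and composing with dilations proves the lemma.
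\end{proof}

\subsection{A robust obstruction for the first order equation}

\begin{proposition}\label{prop:obstruction}
There are a trigonometric polynomial $P:\T^2\to\R^2$ with zero average, and numbers $\nu>0$ and $\delta\in(0,\frac12]$, with the following property. If $|\alpha|\le\nu$ and $|\beta-1|\le\delta$, there is no bounded, uniformly continuous $Z:\R\times[0,2\pi]\to\R^2$, of class $C^1$ in $\tau$, such that
\begin{equation}\label{approx}
\big|\beta^{-1}\partial_\tau Z(\tau,\varphi)+\nabla V(Z(\tau,\varphi))-P(\nu\tau,\varphi+\alpha\tau)\big|\le\delta\quad\text{for all }\tau,\varphi .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: one cycle of the forcing.} We construct a function $P_0(\tau,\psi)$ on $[0,T)\times\T$ in three phases. We consider solutions of
\begin{equation}\label{cycle}
z'=-\nabla V(z)+P_0(\tau,\psi+\alpha\tau)+e(\tau),\qquad |\alpha|\le\pi,\quad\int_0^T|e|\,d\tau\le\delta_1\le1 .
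\end{equation}
The number $\delta_1$ is chosen last, so small that the estimates below hold. This is possible by Gronwall's inequality.

\emph{Contraction.} Let $P_0=0$ on $[0,1)$. By \eqref{coercive}, $|z|'\le-c_0|z|^3+|e|$. Comparison with $(2c_0\tau)^{-1/2}+\int_0^\tau|e|$ gives
\[
|z(1)|\le R:=1+(2c_0)^{-1/2},
\]
whatever the value of $z(0)$. Since $\nabla V$ is cubic, we can fix $\eta\in(0,\frac14]$ so small that
\begin{equation}\label{phase1}
|z(1)-z(0)|\le\eta/20\qquad\text{if }|z(0)|\le2\eta .
\end{equation}

\emph{Kick.} Let $P_0=3\eta\kappa^{-1}\cos\psi\;e_1$ on $[1,1+\kappa)$. Since $|z(1)|\le R$, we can fix $\kappa$ so small that
\begin{equation}\label{phase2}
|z(1+\kappa)-z(1)-3\eta\cos(\psi+\alpha)e_1|\le\eta/20 .
\end{equation}
In particular $|z(1+\kappa)|\le R+1$.

\emph{Folding.} Let $I=[-(R+1)/\eta,(R+1)/\eta]$ and $h(w)=\mathsf T_N(\eta w/(R+1))$. Then $|h|\le1$ on $I$. Take $N$ a power of $2$, so large that every subinterval of $I$ of length $1$ contains $27$ points at which $h$ is alternately $1$ and $-1$. By Lemma~\ref{lem:control}, there are $T$ and a piecewise constant control $P_0$ on $[1+\kappa,T)$, independent of $\psi$, such that
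\begin{equation}\label{phase3}
\big|z(T)-\eta\,h\big(z_1(1+\kappa)/\eta\big)e_1\big|\le\eta/10 .
\end{equation}

\textbf{Step 2: the polynomial $P$.} Extend $P_0$ by $P_0(\tau+T,\psi)=-P_0(\tau,\psi)$, and put $\nu=\pi/T\le\pi$. Then $P_0=p_0(\tau)+q_0(\tau)\cos\psi\,e_1$, where $p_0$ and $q_0$ are $2T$-periodic with zero average. Replacing $p_0$ and $q_0$ by Fej\'er means, we obtain a trigonometric polynomial $P$ with zero average such that
\[
\int_0^{2T}\sup_\psi|P(\nu\tau,\psi)-P_0(\tau,\psi)|\,d\tau\le\delta_1/2 .
\]
Suppose that $Z$ is as in the statement. Then $\partial_\tau|Z|\le\beta(-c_0|Z|^3+\|P\|+1)$. Since $Z$ is bounded for negative times, this forces $c_0|Z|^3\le\|P\|+1$. Hence \eqref{approx} gives
\[
\partial_\tau Z=-\nabla V(Z)+P(\nu\tau,\varphi+\alpha\tau)+O(\delta),
\]
with a constant depending only on $P$. Fix $\delta$ so that this error is at most $\delta_1/(2T)$. Since $\nabla V$ is odd, for every $m\in\Z$ the function $z(\tau)=(-1)^mZ(mT+\tau,\varphi)$ solves \eqref{cycle} with $\psi=\varphi+\alpha mT$.

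\textbf{Step 3: counting oscillations.} Define continuous functions on $[0,2\pi]$ by
\[
u_m(\varphi)=(-1)^m\eta^{-1}Z_1(mT,\varphi),\qquad
w_m(\varphi)=(-1)^m\eta^{-1}Z_1(mT+1+\kappa,\varphi).
\]
The functions $w_m$ take values in $I$. By \eqref{phase3}, $|Z(mT,\varphi)|\le1.1\eta$ for every $m$. So \eqref{phase1} applies in every cycle. With $\varphi_m=\alpha(mT+1)$, we obtain
\begin{equation}\label{recursion}
|u_m|\le1.1,\qquad |w_m-u_m-3\cos(\varphi+\varphi_m)|\le0.1,\qquad |u_{m+1}+h(w_m)|\le0.1 .
\end{equation}
Let $\mathcal N_m$ be the largest number of intervals $[a,b]\subset[0,2\pi]$, with disjoint interiors, such that $|w_m(b)-w_m(a)|\ge1$. Since $Z$ is uniformly continuous, $\mathcal N_m$ is bounded independently of $m$. Also $\mathcal N_m\ge1$, because by \eqref{recursion} the function $w_m$ takes values $\ge1.8$ and values $\le-1.8$.

Take $\mathcal N_m$ such intervals. By the intermediate value theorem and the choice of $N$, each of them contains $26$ intervals with disjoint interiors at whose endpoints $h(w_m)$ takes the values $1$ and $-1$, in some order. Across each of these $26\mathcal N_m$ intervals, $u_{m+1}$ changes by at least $1.8$.

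The function $3\cos(\varphi+\varphi_{m+1})$ has total variation $12$ on $[0,2\pi]$. So it changes by more than $0.5$ across at most $24$ of these intervals. Across each of the others, $w_{m+1}$ changes by at least $1.8-0.5-0.2>1$. Therefore
\[
\mathcal N_{m+1}\ge26\mathcal N_m-24\ge2\mathcal N_m .
\]
This contradicts the boundedness of $\mathcal N_m$.
\end{proof}

\subsection{Construction of the forcing}
Let $P$, $\nu$ and $\delta$ be as in Proposition~\ref{prop:obstruction}. We choose inductively numbers $r_j>0$ and linearly independent vectors $k_j,l_j\in\Z^d$ with $|\omega\cdot l_j|\le\omega\cdot k_j$. We then put
\[
f_j(\theta)=r_j^3P(k_j\cdot\theta,l_j\cdot\theta),\qquad f=\sum_jf_j,\qquad \e_j=\frac{\omega\cdot k_j}{\nu r_j^2}.
\]
Each $f_j$ has zero average. Let $F_j$ be the trigonometric polynomial with zero average such that $\dw F_j=f_1+\dots+f_{j-1}$. It depends only on the previous choices. We require
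\begin{equation}\label{choices}
r_1^3\|P\|\le\tfrac12,\qquad r_j\le r_{j-1}/j\ \ (j\ge2),\qquad \e_j(1+\|F_j\|)\le r_j^3/j .
\end{equation}
These conditions imply that $\|f\|\le1$, that $\sum_{i>j}\|f_i\|=o(r_j^3)$, and that $\e_j\to0$.

For $d\ge2$ they can always be met. First choose $r_j$. The group $\omega\cdot\Z^d$ is dense in $\R$, so we can next choose $k_j$ with $\omega\cdot k_j>0$ as small as needed. The numbers $\omega\cdot l$ with $l$ parallel to $k_j$ form a discrete group, so a suitable $l_j$ exists too.

If $\omega$ satisfies $\mathbf L$, take instead the pair $k_j,l_j$ given by $\mathbf L$ for a large $N=N_j\ge j$, changing the sign of $k_j$ if necessary. Set
\[
r_j=e^{-N_j(|k_j|+|l_j|)/6}.
\]
Then $r_j\le e^{-N_j/3}$ and $\e_j\le r_j^4/\nu$. So \eqref{choices} holds once $N_j$ is large enough. Let $D$ be the degree of $P$. On the strip $\max_i|\mathrm{Im}\,\theta_i|\le\rho$ we have
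\[
|f_j|\le K\exp\big((\rho D-N_j/2)(|k_j|+|l_j|)\big).
\]
This is summable in $j$ for every $\rho$, so $f$ is entire.

\subsection{End of the proof}
We first show that all response solutions with $0<\e\le\frac12$ are bounded by one constant. Let $U$ be such a solution, and put $\mu=\e^2$, $x=U$ and $x'=\e^{-1}\dw U$. The function
\[
E=\tfrac\mu2|x'|^2+V(x)+\mu\,x\cdot x'+\tfrac12|x|^2\ \ge\ V(x)
\]
is continuous on $\T^d$. Along the flow it satisfies
\[
E'=-(1-\mu)|x'|^2-4V(x)+(x+x')\cdot f .
\]
At a maximum point of $E$ we have $E'=0$, and hence $\frac34|x'|^2+c_0|x|^4\le|x|+|x'|$. This bounds $\max E$, and therefore $\|U\|$, by an absolute constant.

Now let $\e=\beta\e_j$ with $|\beta-1|\le\delta$ and $j$ large. Suppose that $U$ is a response solution. Apply \eqref{reduction} with $F=F_j$. By \eqref{choices} and the bound just proved, $\|Y-U\|=o(r_j^3)$. Hence
\[
\e^{-1}\dw Y+\nabla V(Y)=f_j+o(r_j^3),
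\]
uniformly in $\theta$, $\beta$ and $U$. Choose $v\in\R^d$ with $k_j\cdot v=0$ and $l_j\cdot v=1$, and define
\[
Z(\tau,\varphi)=r_j^{-1}\,Y\Big(\varphi v+\frac{\omega\tau}{\e_jr_j^2}\Big),\qquad
\alpha=\nu\,\frac{\omega\cdot l_j}{\omega\cdot k_j}.
\]
Then $|\alpha|\le\nu$. The function $Z$ is bounded and uniformly continuous, because $Y$ is continuous on $\T^d$. By homogeneity,
\[
\beta^{-1}\partial_\tau Z+\nabla V(Z)=P(\nu\tau,\varphi+\alpha\tau)+o(1).
\]
For large $j$ this contradicts Proposition~\ref{prop:obstruction}. Discarding finitely many $\e_j$ completes the proof. \qed

\section{Complex parameters: Proof of Theorem~\ref{thm:complex}}\label{sec:complex}

\subsection{Estimates on the inverse operator}
The operator $\dw^2+\e^{-1}\dw+A$ multiplies the $k$-th Fourier coefficient by $A-\zeta I$, where
\[
\zeta=a^2-\ii a/\e,\qquad a=\omega\cdot k .
\]
For $\e\in\Omega(\kappa,\sigma)$ we have $|a-\ii/\e|\ge|\mathrm{Re}(1/\e)|\ge\kappa/|\e|$. Thus
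\begin{equation}\label{zeta}
|\zeta|\ge\kappa|a|/|\e| .
\end{equation}
If $|\zeta|\ge\|A\|+\kappa$, then $\zeta$ is at distance at least $\kappa$ from $\operatorname{spec}A$. Otherwise \eqref{zeta} gives $a=O(|\e|)$. In that case, for each eigenvalue $\lambda$ and for small $\sigma$,
\[
|\lambda-\zeta|\ge\frac{|\lambda\e+\ii a|}{|\e|}-a^2\ge\kappa-O(\sigma^2)\ge\frac\kappa2 .
\]
So $\|(A-\zeta I)^{-1}\|\le K$, with $K$ depending only on $A$ and $\kappa$. The inverse $\mathcal G_\e$ of our operator therefore has norm at most $K$ on $H^{\rho,m}$.

For each fixed $k\ne0$, \eqref{zeta} shows that $(A-\zeta I)^{-1}\to0$ as $\e\to0$. Since $\widehat f_0=0$, dominated convergence gives
\begin{equation}\label{small}
\|\mathcal G_\e f\|_{\rho,m}\to0\qquad(\e\to0,\ \e\in\Omega(\kappa,\sigma)).
\end{equation}
This replaces the smallness of $f$.

\subsection{Existence of the fixed point}
Let $\hat g(x)=g(x)-Ax$. Equation \eqref{hull} is equivalent to $U=\mathcal G_\e(f-\hat g(U))$. By the algebra property, $U\mapsto\hat g(U)$ is holomorphic near $0$ in $H^{\rho,m}$, and it vanishes to second order. Fix $r$ so that its Lipschitz constant on the ball of radius $r$ is at most $1/(2K)$. By \eqref{small}, we can decrease $\sigma$ so that $\|\mathcal G_\e f\|_{\rho,m}\le r/4$.

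The fixed point map is then a contraction of that ball, with constant $\frac12$. Its fixed point satisfies $\|U_\e\|_{\rho,m}\le2\|\mathcal G_\e f\|_{\rho,m}$, which tends to $0$. By induction, the iterates of $0$ are bounded functions of $\e$ with holomorphic Fourier coefficients. So they are holomorphic with values in $H^{\rho,m}$. The same is true of their uniform limit $U_\e$.

\subsection{Optimality}
Choose $b\in\R^n$ outside the range of $A-\lambda I$ for every eigenvalue $\lambda$. Let $\widehat f_k=e^{-|k|^2}b$ for $k\ne0$. If $a=\omega\cdot k\neq0$ and $a^2\ne\lambda$, then at
\[
\e=\frac{\ii a}{a^2-\lambda}
\]
the $k$-th Fourier equation is $(A-\lambda I)\widehat U_k=\widehat f_k$. It has no solution. For $d\ge2$ the numbers $a$ are dense in $\R$. Finally, $\e\sim-\ii a/\lambda$ as $a\to0^\pm$, and $\e\sim\ii/a$ as $a\to\pm\infty$. These are all the excluded directions. \qed

\end{document}
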